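\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\m}{\mathcal}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Structure of $t$-Intersecting Families via Covers of Covers]
{Structure of $t$-Intersecting Families of Vector Spaces via Covers of Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ihringer and Kupavskii proved that, up to a small remainder, a $t$-intersecting
family of $k$-subspaces is generated by a $t$-intersecting family of subspaces
of low dimension. We give a short proof of their theorem, with the same range
of parameters and the same constants. The low-dimensional family is given by a
formula: one repeatedly takes the $t$-covers of the $t$-covers. Neither
spreadness nor a simplification procedure is needed. The same proof covers
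cross $t$-intersecting families, and it approximates each of the two families
without reference to the other.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over the field of order $q$. Its
subspaces of dimension $k$ form the family $\m V_n^k$, and those of dimension
at most $k$ form $\m V_n^{\le k}$. As usual, $\gauss nk=|\m V_n^k|$ and
$[n]=\gauss n1$. For a subspace $X$ and families of subspaces $\m F,\m C$, let
\[
 \m F[X]=\{F\in\m F: X\subset F\},\qquad
 \m F[\m C]=\bigcup_{X\in\m C}\m F[X].
\]

Fix $t\ge1$. A subspace $X$ is a \emph{$t$-cover} of $\m F$ if
$\dim(X\cap F)\ge t$ for all $F\in\m F$. Families $\m F$ and $\m G$ are
\emph{cross $t$-intersecting} if every member of $\m G$ is a $t$-cover of
$\m F$. When this holds with $\m G=\m F$, the family $\m F$ is
\emph{$t$-intersecting}.

If $\m C$ is $t$-intersecting, then so is $\m V_n^k[\m C]$. The subject of this
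note is an approximate converse in which the members of $\m C$ have small
dimension. We recall this result and the methods behind it, and then describe
our construction.

\subsection{The structure of large \texorpdfstring{$t$}{t}-intersecting families.}

For $n\ge2k$, a $t$-intersecting family in $\m V_n^k$ has at most
$\gauss{n-t}{k-t}$ members~\cite{Hsi,FW}, and this is attained when $\m C$
consists of one $t$-subspace. Families with no common $t$-subspace were studied
in~\cite{BBC,CLWZ,LLWW}, among other papers. For sets, Dinur and
Friedgut~\cite{DF} showed that intersecting families are close to families
defined by a few coordinates. The following theorem plays a similar role for
subspaces. Throughout, we abbreviate
\[
 \theta=\frac q{q-1},\qquad
 \beta=1+\frac{q+1}{q^2-q-1}=\frac1{1-q^{-1}-q^{-2}}.
\]

\begin{Theorem}[Ihringer and Kupavskii {\cite[Theorem 1.9]{IK}}]\label{thm:IK}
Let $t\ge1$, $s\ge0$, $k\ge s+t+1$ and $n\ge2k+s+1$ be integers. For every
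$t\text{-intersecting}$ family $\m F\subset\m V_n^k$ there is a
$t$-intersecting family $\m C\subset\m V_n^{\le s+t}$ with
\begin{equation}\label{eq:main}
 |\m F\setminus\m F[\m C]|\le C\,q^{(k-t)(n-k)-(s+1)(n-k-t-s-1)},
\end{equation}
where $C=2\theta^{k-t+1}\beta^2$ if $n=2k+s+1$, and $C=\theta^{s+3}\beta^2$ if
$n\ge2k+s+2$.
\end{Theorem}

In~\cite{IK}, this theorem leads to results on diversity and to a Frankl-type
degree theorem. See~\cite{ML} for a further application.

\subsection{Peeling and fingerprints.}

The proof in~\cite{IK} adapts the peeling procedure of Kupavskii and
Zakharov~\cite{KZ}. One shrinks members of the family for as long as it stays
$t$-intersecting, discards the members of top dimension, and starts again. The
discarded layers are bounded by means of subspace spreadness.

Wen and Lv~\cite{WL} combined peeling with $t$-covers for set systems. Liu, Lv,
Wang and Wen~\cite[Section 2]{LLWW} did so for subspaces: before each layer is
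discarded, they pass to a \emph{fingerprint}, a family whose members are
minimal $t$-covers of the family itself, and they bound the layer by branching.
Their estimate, followed by the summation in~\cite[Lemma 2.4]{IK}, also gives
Theorem~\ref{thm:IK}. This is the shortest earlier route known to us, and the
closest to ours.

\subsection{Covers of covers.}

We replace the shrinking of members by a formula. For a family of subspaces
$\m A$, let
\[
 T_i(\m A)=\{X\in\m V_n^{\le i}: X\text{ is a $t$-cover of }\m A\}.
\]
Given any family of subspaces $\m F$, define
\begin{equation}\label{eq:def}
 \m C_n=\m F,\qquad
 \m C_{i-1}=T_{i-1}\big(T_i(\m C_i)\big)\quad\text{for }i=n,n-1,\ldots,s+t+1,
\end{equation}
and put $\m F^*=\m C_{s+t}$. Note that $\m C_i\subset\m V_n^{\le i}$. In words,
a subspace $X$ of dimension less than $i$ belongs to $\m C_{i-1}$ if every
$t$-cover of $\m C_i$ of dimension at most $i$ is forced to meet $X$ in
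dimension at least $t$.

\begin{Theorem}\label{thm:main}
Let $t\ge1$, $s\ge0$ and $n>s+t$ be integers.
\begin{enumerate}
 \item If $\m F$ and $\m G$ are cross $t$-intersecting families of subspaces of
 $V$, then so are $\m F^*$ and $\m G^*$.
 \item If $k\ge s+t+1$ and $n\ge2k+s+1$, then every family
 $\m F\subset\m V_n^k$ satisfies \eqref{eq:main} with $\m C=\m F^*$.
\end{enumerate}
\end{Theorem}

Theorem~\ref{thm:IK} is the case $\m G=\m F$. Part~2 makes no intersection
assumption, and in part~1 the members of $\m F$ and $\m G$ may have different
dimensions. Thus we also obtain a symmetric form of the cross-intersecting
variant discussed in~\cite[Section 3.1]{IK}.

Section~\ref{sec:gauss} contains the only computation that we need.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:covers}, which ends with a
comparison with the earlier arguments. Section~\ref{sec:future} raises two
questions. The proof does not rely on any cited result.

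\section{Gaussian coefficients}\label{sec:gauss}

For $a\ge b\ge0$ we have the standard bounds (cf.~\cite[Lemma 3.5]{NP})
\begin{equation}\label{eq:gauss}
 [a]\le\theta q^{a-1},\qquad
 \gauss ab=\prod_{j=1}^b\frac{q^{a-b+j}-1}{q^j-1}\le\beta q^{b(a-b)}.
\end{equation}
The second one holds because
$\prod_{j\ge1}(1-q^{-j})\ge(1-q^{-1})\big(1-\sum_{j\ge2}q^{-j}\big)=\beta^{-1}$.
For $t\le i\le k\le n$, put
\[
 S_i=\gauss it\,[i-t+1]^{i-t}\gauss{n-i}{k-i}.
\]
The next estimate is~\cite[Lemma 2.4]{IK}. We prove it with a single geometric
series.

\begin{Lemma}\label{lem:sum}
If $k\ge s+t+1$ and $n\ge2k+s+1$, then $\sum_{i=s+t+1}^kS_i$ is at most the
right-hand side of \eqref{eq:main}.
\end{Lemma}

\begin{proof}
Put $d=s+t+1$, $\ell=k-d$ and $e=n-2k-s-1$. By \eqref{eq:gauss},
\[
 S_i\le\beta^2\theta^{i-t}q^{f(i)},\qquad\text{where }f(i)=i(i-t)+(k-i)(n-k).
\]
Here $f(d)$ is the exponent of $q$ in \eqref{eq:main}, and
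$f(d+j)=f(d)-j(e+\ell-j)$. Hence, with $\rho=\theta q^{-e}$,
\[
 \sum_{i=d}^kS_i\le\beta^2\theta^{s+1}q^{f(d)}
 \Big(1+\sum_{j=1}^{\ell}\rho^j q^{-j(\ell-j)}\Big).
\]
Now $\sum_{j=1}^\ell q^{-j(\ell-j)}\le\sum_{j=1}^\ell q^{-(\ell-j)}\le\theta$.
If $e=0$, then $\rho=\theta$, so the bracket is at most
$1+\theta^{\ell+1}\le2\theta^{\ell+1}=2\theta^{k-t-s}$. If $e\ge1$, then
$\rho\le\theta/q=\theta-1\le1$, so the bracket is at most
$1+\theta(\theta-1)\le\theta^2$.
\end{proof}

\section{Covers and branching}\label{sec:covers}

The following lemma is a form of the branching argument of Erd\H{o}s and
Lov\'asz~\cite{EL}. For its use with subspaces see~\cite{BBC,CLWZ},
\cite[Lemma 2.5]{LLW} and~\cite[Proposition 2.1]{LLWW}; our branching step is
the one in the last reference.

\begin{Lemma}\label{lem:branch}
Let $t\le i\le k\le n$ and $\m B\subset\m V_n^{\le i}$. At most $S_i$ of the
$k$-dimensional $t$-covers of $\m B$ contain no member of $T_{i-1}(\m B)$.
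\end{Lemma}

\begin{proof}
Let $\m R$ be the family to be counted, and suppose that it is not empty. Then
all members of $\m B$ have dimension at least $t$. Also $\m B\ne\emptyset$, as
otherwise the zero subspace would lie in $T_{i-1}(\m B)$. Let $D_j$ be the
maximum of $|\m R[X]|$ over $X\in\m V_n^j$. Every member of $\m R$ contains a
$t$-subspace of a fixed member of $\m B$, so $|\m R|\le\gauss itD_t$. Clearly
$D_i\le\gauss{n-i}{k-i}$. It remains to show that $D_j\le[i-t+1]D_{j+1}$ for
$t\le j<i$.

Take $X\in\m V_n^j$ with $\m R[X]\ne\emptyset$. Then $X\notin T_{i-1}(\m B)$,
so $\dim(X\cap B)\le t-1$ for some $B\in\m B$. Choose a subspace $H$ of
codimension $t-1$ in $B$ with $H\cap X=0$. Every $F\in\m R[X]$ meets $B$ in
dimension at least $t$, and so contains a $1$-subspace $P$ of $H$. Thus $F$
contains one of the at most $[i-t+1]$ subspaces $X+P$, each of which has
dimension $j+1$.
\end{proof}

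\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\m C_i$ be the families that \eqref{eq:def} associates with $\m F$.

For part~1, let $\m D_i$ be the corresponding families for $\m G$. Suppose that
$\m C_i$ and $\m D_i$ are cross $t$-intersecting, as they are for $i=n$. Then
$\m D_i\subset T_i(\m C_i)$, and hence
\[
 \m C_{i-1}=T_{i-1}\big(T_i(\m C_i)\big)\subset T_{i-1}(\m D_i)
 \subset T_i(\m D_i).
\]
By definition, every member of $\m D_{i-1}$ is a $t$-cover of $T_i(\m D_i)$. So
$\m C_{i-1}$ and $\m D_{i-1}$ are cross $t$-intersecting, and part~1 follows by
induction.

For part~2, put $\m B_i=T_i(\m C_i)$ and let $F\in\m F\setminus\m F[\m F^*]$.
Since $F$ contains a member of $\m C_n$ and no member of $\m C_{s+t}$, there is
an $i\ge s+t+1$ such that $F$ contains a member of $\m C_i$ and no member of
$\m C_{i-1}=T_{i-1}(\m B_i)$. The first property makes $F$ a $t$-cover of
$\m B_i$. The second then forces $i\le k$, as otherwise $F$ itself would lie in
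$T_{i-1}(\m B_i)$. For each $i$, Lemma~\ref{lem:branch} allows at most $S_i$
such subspaces $F$. Therefore
\begin{equation}\label{eq:layers}
 |\m F\setminus\m F[\m F^*]|\le\sum_{i=s+t+1}^kS_i,
\end{equation}
and Lemma~\ref{lem:sum} finishes the proof.
\end{proof}

\subsection{Comparison with peeling}

The idea of lowering the dimension one step at a time comes from~\cite{KZ,IK},
and the sum in \eqref{eq:layers} is the one in~\cite{IK}. The difference lies
in how a step is made.

In~\cite{IK} and in~\cite{LLWW}, each step first brings the family into an
irreducible form, by a loop of replacements or by an extremal choice. This form
has to remain $t$-intersecting and to generate the previous family. Its
irreducibility is then turned into a bound on the top layer, and that bound is
lifted to $k$-subspaces. With \eqref{eq:def} there is no irreducible form to
construct or maintain. The intersection property follows from one chain of
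inclusions, and the subspaces lost in a step are, by definition, among those
counted in Lemma~\ref{lem:branch}. In particular, the two halves of the proof
are independent.

Taking covers twice is a familiar operation in itself. It is a bounded-dimension
version of the double blocker~\cite{EF}, and it is how cross-intersecting pairs
are saturated, see for instance~\cite{FLW}. Closing a family and then counting
its minimal members is also a theme of Razborov's method of approximations,
see~\cite{AB}.

Since \eqref{eq:def} involves no choices, every automorphism of $V$ that
preserves $\m F$ also preserves $\m F^*$. Since each $T_i$ reverses inclusions,
$\m F\subset\m G$ implies $\m F^*\subset\m G^*$.

\section{Future work}\label{sec:future}

\subsection*{Smaller \texorpdfstring{$n$}{n}}

Inequality \eqref{eq:layers} holds for all $n\ge k$. The condition
$n\ge2k+s+1$ enters only in Lemma~\ref{lem:sum}, and it cannot be dropped. To
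see this, let $k\ge s+t+2$ and $2k-t\le n\le2k+s$, and let $\m F$ consist of
the $k$-subspaces of a $(2k-t)$-subspace $U$. Let
$\m C\subset\m V_n^{\le s+t}$ be $t$-intersecting. We may assume that $\m C$
has a member $X$. Choose a $(k-1)$-subspace $Y$ with
$X\cap U\subset Y\subset U$, and a $(k-t)$-subspace $Z$ of $Y$. Each complement
of $Z$ in $U$ lies in $\m F$ and meets $Y$ in dimension $t-1$, so it contains
no member of $\m C$. In the notation of the proof of Lemma~\ref{lem:sum}, there
are $q^{k(k-t)}=q^{f(d)-\ell e}$ such complements, where now $\ell\ge1$ and
$e\le-1$. Hence \eqref{eq:main} fails for every $C$ that is independent of $q$.

It is natural to ask for a structure theorem in this range which also admits
families of subspaces contained in a fixed subspace. The case $n=2k$ is posed
in~\cite{IK}.

\subsection*{The constant for \texorpdfstring{$n=2k+s+1$}{n=2k+s+1}}

In this case, and for fixed $q$, $s$ and $t$, the constant $C$ grows
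exponentially with $k$. We do not know whether it can be made independent of
$k$ for $t$-intersecting families.

\end{document}
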